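\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}

\newcommand{\dR}{\mathbb R}
\newcommand{\dP}{\mathbb P}
\DeclareMathOperator{\Flags}{Flags}
\DeclareMathOperator{\Prob}{Prob}

\title{Incidences between faces of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hasse diagram of a convex polytope with $N$ faces is shown to have $O(N^{6/5})$ edges, with a constant independent of the dimension. This improves on the exponent $4/3$ given by the Szemer\'edi--Trotter theorem. The proof rests on a dichotomy: either the balls of an incidence graph of faces grow quickly, or a dense part of the graph can be realized in a polytope of dimension at most four. For arbitrary families of $n$ faces of two consecutive dimensions, the bound $O(n^{5/4})$ is obtained. The linear bound in fixed dimension, which would follow from a positive answer to a question of B\'ar\'any, is not reached.
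\end{abstract}

\maketitle

\section{Introduction}

By Euler's formula, the number of faces of a three-dimensional polytope determines the size of its whole face lattice. In higher dimensions it is not known whether the number of faces determines even the order of magnitude of the number of incidences between them.

Let $P$ be a convex polytope of dimension $d$ and $N=N(P)$ the number of its faces, including $\emptyset$ and $P$. We write $f_j$ for the number of $j$-dimensional faces and $f_{i,j}$ for the number of pairs consisting of an $i$-face and a $j$-face containing it. A \emph{flag} is a maximal chain of faces, and $\Flags(P)$ denotes the number of flags.

The number of flags appears in several asymptotic formulas of convex geometry. It governs the floating bodies of $P$, see C.~Sch\"utt~\cite{schuett}, the random polytopes in $P$, see I.~B\'ar\'any \& C.~Buchta~\cite{bb}, and the volume growth of the Hilbert geometry of $P$, see C.~Vernicos \& C.~Walsh~\cite{vw}. The following question is recorded by G.~Kalai~\cite{kalai}.

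\begin{problem*}[\bf I.~B\'ar\'any]
Is there, for each $d$, a constant $c_d$ such that every $d$-dimensional polytope satisfies
\begin{displaymath}
\Flags(P)\leq c_d\,N(P)\ ?
\end{displaymath}
\end{problem*}

The answer is yes for simple and for simplicial polytopes. It is also yes for $d\leq 4$, because the vertex figures then have planar graphs. A bound whose exponent does not depend on $d$ was found only recently.

\begin{theorem*}[\bf A.~Bondarenko \& D.~Poliakova \cite{bp}]
Every $d$-dimensional polytope satisfies
\begin{displaymath}
\Flags(P)\leq \frac{d!}{(6\sqrt3)^{d}}\,N(P)^4 .
\end{displaymath}
If $d=5$, then $\Flags(P)=O(N^{4/3})$.
\end{theorem*}

These authors also remark that variants of their argument give the exponents $3$ and $2$.

The present paper deals with the shortest chains, namely the pairs of incident faces of consecutive dimensions. They are the edges of the \emph{Hasse diagram} of $P$, which is the usual way of storing a face lattice, see V.~Kaibel \& M.~Pfetsch~\cite{kp}. Each such pair extends to a flag, so a positive answer to B\'ar\'any's question would imply that the Hasse diagram has $O_d(N)$ edges. The best bound in arbitrary dimension that we have found in the literature comes from the following theorem, which is also the source of the exponent $4/3$ above.

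\begin{theorem*}[\bf E.~Szemer\'edi \& W.T.~Trotter \cite{st}]
Between $m$ affine subspaces of dimension $j$ and $n$ affine subspaces of dimension $j+1$ in $\dR^d$ there are $O(m^{2/3}n^{2/3}+m+n)$ inclusions.
\end{theorem*}

The passage from points and lines to arbitrary $j$ is explained in S.~Kalia, M.~Sharir, N.~Solomon \& B.~Yang~\cite{kssy}. Applied to the affine hulls of the faces, the theorem gives $f_{j,j+1}=O(N^{4/3})$. For general subspaces it is sharp. Our first main theorem shows that the faces of a polytope stay well below this bound.

\begin{theorem*}[\bf First Main Theorem]
There is an absolute constant $C$ such that every convex polytope with $N$ faces satisfies, for all $j$,
\begin{equation}\label{eq_main}
f_{j,j+1}\leq C\,N^{1/5}\,(f_j+f_{j+1}).
\end{equation}
In particular, its Hasse diagram has at most $2C\,N^{6/5}$ edges.
\end{theorem*}

This falls short of the linear bound, and B\'ar\'any's question is not answered here. We have no reason to believe that the exponent $6/5$ is optimal.

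Inequality \eqref{eq_main} involves the faces of all dimensions. If only the faces under consideration are counted, one still gains over the Szemer\'edi--Trotter exponent.

\begin{theorem*}[\bf Second Main Theorem]
Between $m$ faces of dimension $j$ and $n$ faces of dimension $j+1$ of a convex polytope there are at most
\begin{displaymath}
(m+n)\Bigl(2+\bigl(4\min\{m,n\}\bigr)^{1/4}\Bigr)
\end{displaymath}
inclusions.
\end{theorem*}

Both theorems are statements about the growth of balls. In an incidence graph of minimum degree $t$, most walks of length four can be recovered from their endpoints up to four choices, so the graph has at least of the order of $t^4$ vertices. For walks of length five, this recovery fails only if a dense part of the graph lies in a projection of a section of $P$ having dimension at most four. There, planarity supplies the missing factor $t$.

Counting walks in order to bound the order of a graph from below is the classical argument behind the Moore bound. As in N.~Alon, S.~Hoory \& N.~Linial~\cite{ahl}, we handle irregular degrees by means of a stationary random walk. The alternative between light and heavy lines used below is that of J.~Beck~\cite{beck}.

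\subsection*{Plan of the paper}
Section \ref{sec_prelim} contains what we need about sections and projections of polytopes, a version of Beck's theorem for two point sets of different sizes, and the linear algebra of short walks. The main theorems are proved in section \ref{sec_bounds}. In section \ref{sec_flags} we draw some consequences for flags and indicate the limits of the method.

\section{Preliminaries on polytopes and incidence graphs}
\label{sec_prelim}

\subsection{Polytopes}
For the standard facts on polytopes and polyhedral cones we refer to G.M.~Ziegler~\cite{ziegler}. We place $P$ in an affine hyperplane of $V=\dR^{d+1}$ which misses the origin, and denote by $K$ the cone over $P$. Its non-empty faces correspond to the $N$ faces of $P$.

From now on, \emph{a face of $P$ is identified with its linear span}. Thus a face is a subspace $X\subset V$ such that $K\cap X$ is a face of $K$ spanning $X$. The dimension of this subspace is the \emph{rank} of the face, so a $j$-face has rank $j+1$. The symbols $X+Y$ and $X\cap Y$ stand for the sum and the intersection of subspaces. In general these are not faces.

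The annihilators $X^\perp\subset V^*$ of the faces of $P$ are the faces of the dual polytope, which therefore also has $N$ faces.

\begin{definition}
An \emph{incidence graph of rank $k$} is a non-empty subgraph $\Gamma$ of the Hasse diagram of $P$ whose vertices are faces of rank $k$ or $k+1$. The former are called \emph{lower} vertices and denoted by the letter $F$. The latter are called \emph{upper} vertices and denoted by the letter $G$.
\end{definition}

Degrees and neighbors always refer to the graph under consideration. Taking annihilators turns $\Gamma$ into an incidence graph of the dual polytope, with lower and upper vertices exchanged.

We recall that a graph with $v$ vertices and $e>0$ edges has a connected subgraph of minimum degree at least $e/v$. It is obtained by repeatedly deleting vertices of smaller degree and then taking a component.

\subsection{Sections and projections}
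It is well known that neither sections nor projections increase the number of faces. We need to keep track of the faces which survive both operations.

\begin{lemma}\label{lemma_minor}
Let $E\subset W\subset V$ be subspaces and $\pi\colon W\to W/E$ the projection. Then the polyhedral cone $D:=\pi(K\cap W)$ has at most $N$ non-empty faces. If $X$ is a face of $P$ with $E\subset X\subset W$, then $\pi(K\cap X)$ is a face of $D$, and its span is $X/E$.
\end{lemma}

\begin{proof}
A face of $K\cap W$ is obtained by turning some of the inequalities defining $K$ into equations, hence it is the intersection of $W$ with a face of $K$. Each face of $D$ is the image of its preimage in $K\cap W$, and this preimage is a face. This proves the first assertion.

Let $h$ be a linear form which is non-negative on $K$ and satisfies $K\cap\ker h=K\cap X$. It vanishes on $X$, hence on $E$, and so it induces a form on $W/E$. This form is non-negative on $D$, and its zero set in $D$ is $\pi(K\cap X)$. Since $K\cap X$ spans $X$, its image spans $X/E$.
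\end{proof}

\begin{corollary}[Pencils]\label{cor_pencil}
Let $E\subset W$ be subspaces with $\dim W/E=2$. Then at most two faces of $P$ lie strictly between $E$ and $W$.
\end{corollary}

\begin{proof}
A convex cone in a plane has at most two faces of dimension one.
\end{proof}

The next lemma is the usual planarity bound for $4$-polytopes (see e.g. \cite[section 1]{bp}), applied to the cone $D$.

\begin{lemma}\label{lemma_planar}
Let $\Gamma$ be an incidence graph of rank $k$ and minimum degree at least $3$. Suppose there are subspaces $E$ and $W$, of dimensions $k-2$ and $k+3$, such that $E\subset X\subset W$ for all vertices $X$ of $\Gamma$.

Then $\Gamma$ is isomorphic to a subgraph of the graph of incidences between the edges and the $2$-faces of a polytope $Q$ with $\dim Q\leq4$ and $N(Q)\leq N$. Moreover, $\Gamma$ has at most $6N$ edges.
\end{lemma}

\begin{proof}
By lemma \ref{lemma_minor}, the vertices of $\Gamma$ give distinct faces, of dimensions $2$ and $3$, of a cone $D$ in the $5$-dimensional space $W/E$, and inclusions are preserved. If $D$ contained a line, each of its $3$-dimensional faces would be the product of a line and a plane cone, and would have at most two facets. This is excluded by the assumption on the degrees. Hence $D$ is the cone over a polytope $Q$ with the stated properties.

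The edges and the $2$-faces of $Q$ through a given vertex are the vertices and the edges of its vertex figure. This figure has dimension at most $3$, so its graph is planar and has at most three times as many edges as vertices. Summing over the vertices of $Q$ gives $f_{0,2}(Q)\leq 6f_1(Q)$. Since a polygon has as many edges as vertices,
\begin{displaymath}
f_{1,2}(Q)=f_{0,2}(Q)\leq 6f_1(Q)\leq 6N. \qedhere
\end{displaymath}
\end{proof}

\subsection{Light and heavy lines}
We will use the theorem of Szemer\'edi and Trotter in the following form. The case of arbitrary dimension follows from the plane case by a generic projection.

\begin{theorem}[\bf E.~Szemer\'edi \& W.T.~Trotter \cite{st}]\label{thm_st}
There is an absolute constant $C_0\geq1$ such that, for every finite set $A$ in a real projective space and every real $r\geq2$, at most
\begin{displaymath}
C_0\left(\frac{|A|^2}{r^3}+\frac{|A|}{r}\right)
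\end{displaymath}
lines contain $r$ or more points of $A$.
\end{theorem}

Once and for all, we set
\begin{displaymath}
M_0:=128\,C_0,\qquad \eta:=\frac1{160\,C_0},\qquad \theta:=\eta^2 .
\end{displaymath}
The next proposition is proved by the dyadic summation of Beck~\cite{beck}. It matters for us that the sizes of the two sets need not be comparable.

\begin{proposition}\label{prop_beck}
Let $s\geq1/\theta$, and let $A$ and $B$ be finite sets in a real projective space, each having at least $s$ points. Let $\alpha$ and $\beta$ be the uniform probability measures on $A$ and $B$. Call a line $\ell$ \emph{light} if $\alpha(\ell),\beta(\ell)<M_0/s$, and \emph{heavy} if $\alpha(\ell),\beta(\ell)\geq\theta$.

If $a\in A$ and $b\in B$ are chosen uniformly and independently, then the probability that they are distinct and span a line which is neither light nor heavy is at most $\frac14$.
\end{proposition}

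\begin{proof}
A given line $\ell$ is spanned with probability at most $\alpha(\ell)\beta(\ell)$. Put $w(\ell):=\max\{\alpha(\ell),\beta(\ell)\}$. For $\rho\geq2/s$, theorem \ref{thm_st} applied to $A$ and to $B$ gives
\begin{equation}\label{eq_rich}
\#\{\ell: w(\ell)\geq\rho\}\leq 2C_0\left(\frac1{s\rho^3}+\frac1\rho\right).
\end{equation}

Let $\rho_i:=2^iM_0/s$ for $i\geq0$. By \eqref{eq_rich}, the lines with $\rho_i\leq w(\ell)<2\rho_i$ contribute at most
\begin{displaymath}
4\rho_i^2\cdot2C_0\left(\frac1{s\rho_i^3}+\frac1{\rho_i}\right)=8C_0\left(\frac1{2^iM_0}+\rho_i\right).
\end{displaymath}
Summing over those $i$ for which $\rho_i<\eta$, we see that the lines with $M_0/s\leq w(\ell)<\eta$ contribute at most $16C_0(M_0^{-1}+\eta)$.

Since $s\geq\eta^{-2}$, we may also apply \eqref{eq_rich} with $\rho=\eta$, and there are at most $4C_0/\eta$ lines with $w(\ell)\geq\eta$. Each of them which is not heavy contributes less than $\theta=\eta^2$. The total is at most
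\begin{displaymath}
\frac{16C_0}{M_0}+20\,C_0\,\eta=\frac14. \qedhere
\end{displaymath}
\end{proof}

Point sets arise from an incidence graph $\Gamma$ of rank $k$ and minimum degree $t\geq2$ as follows. Let $FG$ be an edge. Every neighbor $G'\neq G$ of $F$ defines a point $(G+G')/G$ of the projective space $\dP(V/G)$. Distinct neighbors define distinct points, since otherwise three faces would lie strictly between $F$ and $G+G'$, contradicting corollary \ref{cor_pencil}. We thus obtain a set
\begin{displaymath}
A(F,G)\subset\dP(V/G),\qquad |A(F,G)|=\deg F-1\geq t-1 .
\end{displaymath}

For a subspace $W\subset V$, let $\mu_F(W)$ be the proportion of the neighbors of $F$ which are contained in $W$. The subspaces $W\supset G$ of dimension $k+3$ correspond bijectively to the lines $\ell$ of $\dP(V/G)$. If $\ell$ contains $x$ points of $A(F,G)$, then $\mu_F(W)=(x+1)/\deg F$. Hence the uniform probability measure $\alpha$ on $A(F,G)$ satisfies
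\begin{equation}\label{eq_compare}
\alpha(\ell)\leq\mu_F(W)\leq\alpha(\ell)+\frac1t .
\end{equation}

\subsection{Straight walks}
Let $\Gamma$ be an incidence graph of rank $k$.

\begin{definition}
A walk $G_0F_1G_1F_2G_2$ in $\Gamma$ is \emph{straight} if
\begin{displaymath}
G_1\neq G_0,\qquad F_2\neq F_1,\qquad G_2\not\subset G_0+G_1 .
\end{displaymath}
A walk $F_0G_0F_1G_1F_2G_2$ is \emph{straight} if, in addition, $F_0$ does not contain $G_0\cap G_2$. In both cases the \emph{span} of the walk is $G_0+G_1+G_2$.
\end{definition}

\begin{lemma}\label{lemma_straight}
\begin{enumerate}
\item The span of a straight walk has dimension $k+3$, and $G_0\cap G_2=F_1\cap F_2$ has dimension $k-1$.
\item Two upper vertices are joined by at most four straight walks of length four.
\item The span of a straight walk of length five equals $F_0+G_2$.
\item Suppose that $G_0$ and $F_1$ are given and that $G_1,F_2,G_2,F_0$ are chosen in this order. Then straightness excludes at most $1$, $1$, $2$ and $2$ choices respectively.
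\end{enumerate}
\end{lemma}

\begin{proof}
(1) The distinct subspaces $G_0$ and $G_1$ share the hyperplane $F_1$, so $G_0+G_1$ has dimension $k+2$. It contains the hyperplane $F_2$ of $G_2$ but not $G_2$ itself. Hence the span has dimension $k+3$.

Since $F_1\neq F_2$, we have $G_1=F_1+F_2\subset G_0+G_2$. The span is therefore $G_0+G_2$, and
\begin{displaymath}
\dim (G_0\cap G_2)=2(k+1)-(k+3)=k-1 .
\end{displaymath}
This intersection contains $F_1\cap F_2$, which has the same dimension.

(2) By (1), the face $F_1$ lies strictly between $G_0\cap G_2$ and $G_0$. Corollary \ref{cor_pencil} leaves at most two choices for it, and likewise for $F_2$. Then $G_1=F_1+F_2$ is determined.

(3) The hyperplane $F_0$ of $G_0$ does not contain $G_0\cap G_2$, so $F_0\cap G_2$ has dimension $k-2$. Thus $F_0+G_2$ has dimension $k+3$. It is contained in the span, hence equal to it.

(4) The first two numbers are clear. An excluded $G_2$ lies strictly between $F_2$ and $G_0+G_1$, and an excluded $F_0$ lies strictly between $G_0\cap G_2$ and $G_0$. Corollary \ref{cor_pencil} applies in both cases.
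\end{proof}

\section{Incidence bounds}
\label{sec_bounds}

\subsection{Walks of length four}

\begin{proposition}\label{prop_four}
An incidence graph of minimum degree $t\geq2$ has at least
\begin{displaymath}
\tfrac14\,t(t-1)^2(t-2)
\end{displaymath}
upper vertices, and the same bound holds for its lower vertices.
\end{proposition}

\begin{proof}
By lemma \ref{lemma_straight}(4), at least $t(t-1)^2(t-2)$ straight walks of length four start at a given upper vertex. By lemma \ref{lemma_straight}(2), at most four of them have the same endpoint. The statement on lower vertices follows by duality.
\end{proof}

\begin{proof}[Proof of the second main theorem]
Suppose there are $I>0$ inclusions. They form an incidence graph, which has a subgraph of minimum degree $t\geq I/(m+n)$. Either $t\leq2$, or proposition \ref{prop_four} gives $(t-2)^4\leq4\min\{m,n\}$.
\end{proof}

\subsection{Walks of length five}

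We now come to the central step.

\begin{proposition}\label{prop_five}
There are absolute constants $0<c<1$ and $t_0\geq24$ with the following property. If $\Gamma$ is an incidence graph of rank $k$ and minimum degree $t\geq t_0$, then
\begin{enumerate}
\item[(a)] $\Gamma$ has at least $ct^5$ vertices, or
\item[(b)] $\Gamma$ has a subgraph of minimum degree at least $ct$ whose vertices are all contained in one subspace of dimension $k+3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set
\begin{displaymath}
M:=2M_0+1,\qquad M':=4M+1,\qquad J:=\lceil2/\theta\rceil,\qquad t_0:=J^2 .
\end{displaymath}
Note that $t_0\geq24$ and $t_0-1\geq1/\theta$.

Let $e$ be the number of edges of $\Gamma$. We choose a random walk $F_0G_0F_1G_1F_2G_2$ in $\Gamma$, backtracking being allowed, by giving each walk the probability
\begin{displaymath}
\frac1{e\,\deg G_0\,\deg F_1\,\deg G_1\,\deg F_2}.
\end{displaymath}
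This formula shows that the walk may be generated from any one of its five edges: that edge is chosen uniformly, and the walk is extended in both directions by uniform and independent choices of neighbors.

By lemma \ref{lemma_straight}(4), the walk fails to be straight with probability at most $6/t\leq\frac14$. Let us call a straight walk with span $W$
\begin{align*}
\text{\emph{light}}&\quad\text{if}\quad\mu_{F_1}(W),\ \mu_{F_2}(W)\leq M/t,\\
\text{\emph{heavy}}&\quad\text{if}\quad\mu_{F_1}(W),\ \mu_{F_2}(W)\geq\theta .
\end{align*}

Condition on $F_1,G_1,F_2$ and on the event that $G_0$ and $G_2$ both differ from $G_1$. Then $G_0$ and $G_2$ define independent uniform points of $A(F_1,G_1)$ and $A(F_2,G_1)$. If the walk is straight, these two points are distinct, and the line through them corresponds to the span of the walk. We apply proposition \ref{prop_beck} with $s=t-1$. By \eqref{eq_compare}, a light line gives a light walk and a heavy line gives a heavy walk. Hence the probability that the walk is straight, but neither light nor heavy, is at most $\frac14$.

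It follows that the walk is light with probability at least $\frac14$, or heavy with probability at least $\frac14$.

\medskip
\noindent{\bf The light case.}
We first show that the span is often poor in neighbors of $F_0$ as well. Fix the first edge $F_0G_0$, and call a subspace $W\supset G_0$ of dimension $k+3$ \emph{bad} if $\mu_{F_0}(W)>M'/t$.

Put $A:=A(F_0,G_0)$ and $\rho:=4M/t$. By \eqref{eq_compare}, the line corresponding to a bad subspace contains at least $\rho|A|\geq2$ points of $A$. It therefore contains at least $\frac12\rho^2|A|^2$ ordered pairs of distinct points of $A$. Such a pair lies on only one line, so the number of bad subspaces is at most
\begin{displaymath}
\frac2{\rho^2}=\frac{t^2}{8M^2}.
\end{displaymath}

Fix one bad subspace $W$. For the walk to be light with span $W$, it must step from a vertex $F_1$ with $\mu_{F_1}(W)\leq M/t$ to a neighbor contained in $W$, and afterwards do the same from $F_2$. Given $F_0G_0$, this has probability at most $(M/t)^2$. Summing over the bad subspaces, we find that the walk is light with bad span with probability at most $\frac18$.

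Consequently the event
\begin{displaymath}
\mathcal E:=\bigl\{\text{the walk is straight and its span $W$ satisfies }\mu_{F_0}(W)\leq M'/t\bigr\}
\end{displaymath}
has probability at least $\frac18$. Choose a lower vertex $F$ with
\begin{equation}\label{eq_lower}
\Prob(\mathcal E\mid F_0=F)\geq\frac18 .
\end{equation}

Let $G$ be an upper vertex. By lemma \ref{lemma_straight}(3), all straight walks of length five from $F$ to $G$ have the same span $W=F+G$. If one of them belongs to $\mathcal E$, then $\mu_F(W)\leq M'/t$, so the first step from $F$ stays inside $W$ with probability at most $M'/t$. After this step, at most four straight continuations end at $G$, by lemma \ref{lemma_straight}(2), and each has probability at most $t^{-4}$. Thus
\begin{equation}\label{eq_upper}
\Prob(\mathcal E\text{ and }G_2=G\mid F_0=F)\leq\frac{4M'}{t^5}.
\end{equation}
By \eqref{eq_lower} and \eqref{eq_upper}, $\Gamma$ has at least $t^5/(32M')$ upper vertices.

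\medskip
\noindent{\bf The heavy case.}
Let us say that a subspace $W$ of dimension $k+3$ \emph{carries} a lower vertex $F$ if $\mu_F(W)\geq\theta$. Two distinct subspaces carrying $F$ meet in a subspace of dimension at most $k+2$. By corollary \ref{cor_pencil}, they have at most two neighbors of $F$ in common. If $J$ subspaces carried $F$, then the proportion of neighbors of $F$ contained in one of them would be at least
\begin{displaymath}
J\theta-\binom J2\frac2t>1,
\end{displaymath}
which is absurd. Hence each $F$ is carried by at most $J-1\leq2/\theta$ subspaces.

For an upper vertex $G$ and a subspace $W\supset G$ of dimension $k+3$, let $\nu_G(W)$ be the proportion of the neighbors of $G$ which are carried by $W$. We have just seen that
\begin{displaymath}
\sum_W\nu_G(W)\leq\frac2\theta .
\end{displaymath}
Let $W_G$ be a subspace at which $\nu_G$ is maximal.

The span of a heavy walk contains $G_1$ and carries both $F_1$ and $F_2$. Moreover, $G_1$ equals $G$ with probability $\deg G/e$, and then $F_1$ and $F_2$ are independent uniform neighbors of $G$. Therefore
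\begin{displaymath}
\frac14\leq\sum_G\frac{\deg G}{e}\sum_W\nu_G(W)^2\leq\frac2{\theta e}\sum_G\deg G\cdot\nu_G(W_G).
\end{displaymath}
In other words, there are at least $\theta e/8$ edges $FG$ such that $W_G$ carries $F$.

We form an auxiliary bipartite graph. Its vertices are the upper vertices of $\Gamma$ and the pairs $(F,W)$ such that $W$ carries $F$. Each of the edges $FG$ just found gives an edge between $(F,W_G)$ and $G$. Either side of $\Gamma$ has at most $e/t$ vertices, so the auxiliary graph has at most
\begin{displaymath}
\left(\frac2\theta+1\right)\frac et\leq\frac{3e}{\theta t}
\end{displaymath}
vertices. It therefore has a connected subgraph of minimum degree at least $\theta^2t/24$.

Label the vertex $(F,W)$ by $W$ and the vertex $G$ by $W_G$. Adjacent vertices have the same label, so the label is a constant $W$ on this connected subgraph. Replacing each $(F,W)$ by $F$ identifies it with a subgraph of $\Gamma$, all of whose vertices are contained in $W$.

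\medskip
The proposition follows with $c:=\min\{1/(32M'),\ \theta^2/24\}$.
\end{proof}

\subsection{Reduction to dimension four}

\begin{theorem}\label{thm_reduction}
Let $\Gamma$ be an incidence graph of minimum degree $t\geq t_0/c^2$ in a polytope with $N$ faces. Then
\begin{enumerate}
\item[(a)] $\Gamma$ has at least $c^6t^5$ vertices, or
\item[(b)] $\Gamma$ has a subgraph of minimum degree at least $c^2t$ which is realized by edges and $2$-faces of a polytope of dimension at most $4$ with at most $N$ faces.
\end{enumerate}
In both cases
\begin{equation}\label{eq_degree}
N\geq\frac{c^{10}}{48}\,t^5 .
\end{equation}
\end{theorem}

\begin{proof}
Inequality \eqref{eq_degree} is clear in case (a), so assume that (a) fails. Let $k$ be the rank of $\Gamma$. By proposition \ref{prop_five}, there is a subgraph $\Gamma'$ of minimum degree $t'\geq ct\geq t_0$ whose vertices are contained in a subspace $W$ of dimension $k+3$.

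We regard $\Gamma'$ as an incidence graph of rank $d-k$ of the dual polytope and apply proposition \ref{prop_five} again. Since $c\,t'^5\geq c^6t^5$, its first alternative is excluded. We obtain a subgraph $\Gamma''$ of $\Gamma'$, of minimum degree $t''\geq c^2t\geq24$, and a subspace of $V^*$ of dimension $d-k+3$ which contains $X^\perp$ for every vertex $X$ of $\Gamma''$. The annihilator $E\subset V$ of this subspace has dimension $k-2$, and
\begin{displaymath}
E\subset X\subset W\qquad\text{for all vertices $X$ of $\Gamma''$.}
\end{displaymath}
Lemma \ref{lemma_planar} now gives (b), and shows that $\Gamma''$ has at most $6N$ edges.

On the other hand, by proposition \ref{prop_four} and $t''\geq24$, the graph $\Gamma''$ has at least $t''^4/8$ upper vertices, each of degree at least $t''$. Hence $t''^5/8\leq6N$, which implies \eqref{eq_degree}.
\end{proof}

\begin{proof}[Proof of the first main theorem]
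The graph of all incidences between $j$-faces and $(j+1)$-faces has a subgraph of minimum degree
\begin{displaymath}
t\geq\frac{f_{j,j+1}}{f_j+f_{j+1}} .
\end{displaymath}
Either $t<t_0/c^2$, or $t\leq(48N)^{1/5}/c^2$ by \eqref{eq_degree}. This gives \eqref{eq_main} with $C=t_0/c^2$. When \eqref{eq_main} is summed over $j$, each face is counted at most twice on the right-hand side.
\end{proof}

\section{Flags and partial flags}
\label{sec_flags}

\subsection{Consequences}
The first main theorem bounds every type of chain which is determined, up to boundedly many choices, by two of its faces of consecutive dimensions.

\begin{corollary}
A convex polytope of any dimension with $N$ faces has at most $12\,C N^{6/5}$ chains consisting of a vertex, an edge, a $2$-face and a $3$-face.
\end{corollary}

\begin{proof}
A $3$-polytope with $f$ facets has at most $3f$ edges, hence at most $12f$ flags. The number of chains is therefore at most $12f_{2,3}$.
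\end{proof}

For $d=5$, each of these chains extends to exactly two flags. This is the reduction used in \cite{bp}, so the exponent $4/3$ obtained there may be replaced by $6/5$.

\begin{corollary}
Suppose that, for some $j$, every $j$-face of $P$ has at most $a$ flags and the face figure of every $(j+1)$-face has at most $b$ flags. Then
\begin{displaymath}
\Flags(P)\leq C\,ab\,N^{6/5}.
\end{displaymath}
\end{corollary}

\begin{proof}
Each incidence between a $j$-face and a $(j+1)$-face extends to at most $ab$ flags.
\end{proof}

\subsection{Limits of the method}
No bound which is uniform in the dimension can be linear, since the Hasse diagram of a simplex has $\frac12N\log_2N$ edges. We do not know whether $O(N^{1+\epsilon})$ holds for every $\epsilon>0$, even with a constant depending on the dimension.

The exponent $6/5$ arises at two independent places, and both would have to be improved to lower it. In the light case of proposition \ref{prop_five}, the span of a walk is recovered from its endpoints. This can fail for walks of length six: two edges of a polytope span a subspace of $V$ of dimension at most $4$, while a walk through three $2$-faces joining them may span one of dimension $5$. In theorem \ref{thm_reduction}, the planarity bound gains only one factor $t$ over proposition \ref{prop_four}.

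\end{document}
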